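\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\intdist}[1]{|\langle#1\rangle|}
\numberwithin{equation}{section}

\title{Critical Products of Linear Forms Over Function Fields}
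\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 1938, Davenport found the largest possible minimum of a product of three real linear forms of given determinant. It is attained only by the norm form of one cubic field, and no such theorem is known for four or more forms. Over the field of Laurent series $\F_q((t^{-1}))$, Armitage found the optimal constant for $n\le q+1$ forms in 1957. This leaves the problem of determining the products that attain it.

\noindent Here, that problem is solved over every finite field when $n=q+1$, and more generally when $n$ is close to $q$. Every extremal product is a norm form, and there are finitely many up to equivalence. For $n\ge5$ they are all listed, in terms of differential operators of order at most one on the projective line. As an application, the constant in Dirichlet's bound for the Littlewood problem with $n-1$ Laurent series is shown not to be optimal in the same range.

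\noindent The proof attaches to an extremal product an array of finite dimensional spaces. Theorems of Segre type determine this array locally, and the local descriptions are then glued together.
\end{abstract}

\section{Introduction}

Let $L_1,\dots,L_n$ be real linear forms in $n$ variables with determinant $\Delta\neq0$. A classical task in the geometry of numbers is to find the largest possible value of
\begin{equation}\label{real}
\frac{1}{|\Delta|}\inf_{v\in\Z^n\setminus\{0\}}|L_1(v)\cdots L_n(v)|,
\end{equation}
along with the products that attain it. The answer is $1/\sqrt5$ when $n=2$, and it is $1/7$ when $n=3$ by work of Davenport \cite{Dav}. In both cases the extremal product is the norm form of a number field. The problem is open for every $n\geq4$. It is expected that, for $n\ge3$, the quantity (\ref{real}) is positive only for multiples of norm forms. This conjecture goes back to Cassels and Swinnerton-Dyer \cite{CSD} and Margulis \cite{Mar}, and it implies the Littlewood Conjecture.

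These questions make sense over function fields. Let $\F_q$ be the finite field with $q$ elements and characteristic $p$, and set $K=\F_q(t)$ and $K_\infty=\F_q((t^{-1}))$. The \textbf{absolute value} of $\Theta\in K_\infty$ is $|\Theta|=q^{\deg\Theta}$, and $\intdist{\Theta}$ denotes the distance from $\Theta$ to $\F_q[t]$. From here on, $L_1,\dots,L_n$ are linear forms in $n$ variables over $K_\infty$ with determinant $\Delta\ne0$. The \textbf{minimum} of their product $F=L_1\cdots L_n$ is
\[
\mu(F)=\frac{1}{|\Delta|}\inf_{v\in\F_q[t]^n\setminus\{0\}}|F(v)|.
\]
The products \textbf{equivalent} to $F$ are those of the shape $cF(\gamma v)$ with $c\in K_\infty^*$ and $\gamma\in\GL_n(\F_q[t])$. One calls $F$ a \textbf{norm form} if it is a multiple of $N_{E/K}(v_1\omega_1+\dots+v_n\omega_n)$, where $\omega_1,\dots,\omega_n$ is a basis of a field extension $E/K$.

Armitage \cite{Arm} proved that $\mu(F)\le q^{1-n}$, and that norm forms attain this bound when $n\le q+1$. A product with $\mu(F)=q^{1-n}$ is called a \textbf{critical form}. An analogue of Davenport's theorem therefore amounts to a solution of the following problem.

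\begin{problem}\label{prob}
For $3\le n\le q+1$, determine the critical forms in $n$ variables. In particular, are they all norm forms?
\end{problem}

For $n=2$ there are uncountably many classes of critical forms, given by continued fractions with linear partial quotients. For larger $n$, one cannot hope to deduce an answer from the analogue of the Cassels--Swinnerton-Dyer conjecture, as Huang and Shi \cite{HS} have found function field counterexamples to it with $n=4$. Problem \ref{prob} does not appear to have been solved for any pair $(q,n)$. It is solved here for the following pairs.

\begin{definition}\label{adm}
A pair $(q,n)$ with $3\le n\le q+1$ is \textbf{admissible} if at least one of these conditions holds:
\[
\text{(a) } n=q+1;\qquad \text{(b) } n>q-\tfrac14\sqrt q+\tfrac74;\qquad \text{(c) } q \text{ is an odd prime and } n>\tfrac{44}{45}q+2.
\]
\end{definition}

\begin{theorem}\label{main}
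Let $(q,n)$ be admissible. Then every critical form in $n$ variables is a norm form, and the critical forms fall into finitely many equivalence classes.
\end{theorem}

To list the critical forms, take a projective line $\PP^1$ with coordinate $z$ and distinct points $z_1,\dots,z_n\in\PP^1(\F_q)$. Let $R\subset\F_q(z)$ be the ring of functions with no poles outside these points. Set $u_i=z-z_i$, or $u_i=1/z$ if $z_i=\infty$.

\begin{definition}\label{op}
Let $\xi=a(z)\,d/dz$ with $a\in\F_q[z]$ of degree at most $2$, and let $f\in R$ have at most simple poles. Denote by $\alpha_i$ and $\rho_i$ the values of $\xi(u_i)$ and $u_if$ at $z_i$. The operator $T=\xi+f$ on $R$ is \textbf{non-resonant} if
\[
\rho_i+m\alpha_i\ne0\quad\text{for all } m\in\Z \text{ and } 1\le i\le n.
\]
\end{definition}

If $t$ is made to act as such an operator $T$, then $R$ becomes a free $\F_q[t]$-module of rank $n$, and expansion at each $z_i$ defines a linear form on it (see Proposition \ref{construct}). The product of these $n$ forms is denoted $F_T$.

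\begin{theorem}\label{list}
Let $(q,n)$ be admissible with $n\ge5$. Then a product of $n$ linear forms is critical if and only if it is equivalent to $F_T$ for some choice of $z_1,\dots,z_n$ and some non-resonant operator $T$.
\end{theorem}

When $q$ is prime, non-resonance forces $\xi$ to vanish at all $n$ points, and so $\xi=0$. The critical forms are then exactly the norm forms of the rings $R$ over $\F_q[f]$. When $q$ is not prime there are others, including norm forms of fields of genus $(p-1)(n-1)$ (see Example \ref{AS}).

Theorem \ref{main} is false without a lower bound on $n$ in terms of $q$:

\begin{prop}\label{sharp}
Let $q$ be a square and let $n$ be even with $4\le n\le2\sqrt q-2$. Then there are uncountably many inequivalent critical forms in $n$ variables that are not norm forms.
\end{prop}

The final result concerns the Littlewood problem of Davenport and Lewis \cite{DL}. For $\Theta_1,\dots,\Theta_s\in K_\infty$, define
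\[
c(\Theta_1,\dots,\Theta_s)=\inf_{N\in\F_q[t]\setminus\{0\}}|N|\cdot\intdist{N\Theta_1}\cdots\intdist{N\Theta_s}.
\]
Whether this always vanishes for $s\ge2$ is unknown over every finite field (see \cite{Hof}), and it is not decided here. Dirichlet's principle gives $c\le q^{-s}$. Equality means that one always obtains a nonsingular square matrix by stacking initial rows of the $s$ Hankel matrices of the series and keeping equally many initial columns. Equivalently, the associated Kronecker-type sequence is a $(0,s)$-sequence \cite{LN}. This is impossible for $s>q$, where there are no $(0,s)$-sequences at all, but such sequences do exist for every $s\le q$ \cite[Chapter 4]{Nie}.

\begin{cor}\label{little}
Let $(q,s+1)$ be admissible. Then $c(\Theta_1,\dots,\Theta_s)\le q^{-s-1}$ for all $\Theta_1,\dots,\Theta_s\in K_\infty$. In particular, no Kronecker-type sequence over $\F_q$ is a $(0,q)$-sequence.
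\end{cor}

The proofs of Theorems \ref{main} and \ref{list} begin by forgetting the action of $t$. What is left is a vector space over $\F_q$ with $n$ filtrations in general position. The standard example of this structure consists of rational functions filtered by their zeros and poles, and it underlies the sequences of Faure and Niederreiter \cite{Nie} and the codes of Rosenbloom and Tsfasman \cite{RT}. The closest earlier uniqueness result is the classification by Hofer and Suzuki \cite{HoSu} of digital $(0,m,3)$-nets and $(0,2)$-sequences over $\F_2$. Here, the theory of arcs shows that the filtrations of a critical form are of the standard kind. Multiplication by $t$ is then recognised as a differential operator through Grothendieck's characterisation by iterated commutators \cite[\S16.8]{EGA}. In characteristic $p$ such an operator commutes with a power of $z$, and this power generates the field $E$.

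Section \ref{sect:arcs} translates criticality into finite geometry and recalls the required theorems on arcs. Section \ref{sect:line} builds the projective line, and Section \ref{sect:proof} uses it to prove Theorems \ref{main} and \ref{list}. Corollary \ref{little} and Proposition \ref{sharp} are established in Section \ref{sect:app}, and Section \ref{sect:end} collects the questions that remain.

\section{The Correspondence Between Critical Forms and Arcs}\label{sect:arcs}

Write $V=\F_q[t]^n$ and $\OO=\F_q[[t^{-1}]]$, and let $L$ be the matrix with rows $L_1,\dots,L_n$. After rescaling $L_1$, it is assumed that $|\Delta|=1$. The largest absolute value of an entry of a vector or matrix is denoted $\|\cdot\|$.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$ and let $\one$ be its sum. The \textbf{level} of $x\in\Z^n$ is $\sigma(x)=x_1+\dots+x_n$, and $t^x$ stands for $\diag(t^{x_1},\dots,t^{x_n})$.

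\begin{definition}
The \textbf{array} of $F$ is the family of $\F_q$-vector spaces
\[
V(x)=\{v\in V:\deg L_i(v)<x_i\text{ for all }i\},\qquad x\in\Z^n.
\]
For $v\in V(x)$, let $\lambda_i^x(v)$ be the coefficient of $t^{x_i-1}$ in $L_i(v)$.
\end{definition}

The functional $\lambda^x_i$ has kernel $V(x-e_i)$. Moreover, with the minimum taken in each coordinate,
\begin{equation}\label{cap}
V(x)\cap V(y)=V(\min(x,y)).
\end{equation}
The dimensions of these spaces are governed by Mahler's analogue of Minkowski's second theorem, stated here in matrix form.

\begin{theorem}[Mahler]\label{mahler}
For each $g\in\GL_n(K_\infty)$ there are $\gamma\in\GL_n(\F_q[t])$, $h\in\GL_n(\OO)$ and $d\in\Z^n$ such that $g\gamma=ht^d$.
\end{theorem}
\begin{proof}
See \cite{Mah}.
\end{proof}

\begin{lemma}\label{dim}
\begin{enumerate}
\item[(i)] If $\sigma(x)=0$ and $V(x)=0$, then $t^{-x}L\gamma\in\GL_n(\OO)$ for some $\gamma\in\GL_n(\F_q[t])$.
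\item[(ii)] The form $F$ is critical if and only if $V(x)=0$ for every $x$ of level $0$.
\item[(iii)] If $F$ is critical, then $\dim V(x)=\max(0,\sigma(x))$ for every $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem \ref{mahler} to $g=t^{-x}L$. Determinants give $\sigma(d)=-\sigma(x)$. As $V(x)=\{v\in V:\|gv\|<1\}$ and $h$ preserves $\|\cdot\|$,
\[
\dim V(x)=\sum_j\max(0,-d_j)\ge\sigma(x).
\]
Under the hypotheses of (i), the $d_j$ are non-negative with sum zero, so $d=0$.

A vector $v\in V$ lies in some $V(x)$ of level $k$ exactly when $|F(v)|\le q^{k-n}$. The case $k=1$ gives $\mu(F)\le q^{1-n}$, and the case $k=0$ then gives (ii). Finally, $V(x-e_i)$ has codimension at most one in $V(x)$, so (iii) follows from (ii) and the lower bound above.
\end{proof}

For the rest of Sections \ref{sect:arcs} and \ref{sect:line}, the form $F$ is critical and $(q,n)$ is admissible. If $n\le q$, then Definition \ref{adm} forces $q>49$, and hence $n\ge8$. In every case,
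\begin{equation}\label{half}
2n\ge q+4.
\end{equation}
Counting dimensions with (\ref{cap}) shows that
\begin{equation}\label{span}
V(x)=V(x-e_i)+V(x-e_j)\qquad\text{if } \sigma(x)\ge2\text{ and } i\ne j.
\end{equation}
In particular, the spaces of level $1$ span $V$. When $x$ has level $2$, the subspaces $p_i(x):=V(x-e_i)$ are $n$ distinct points of the projective line $\PP(V(x))$.

\begin{definition}
An \textbf{$n$-arc} in $\PP^{k-1}(\F_q)$ is a set of $n$ points, any $k$ of which are linearly independent. A \textbf{normal rational curve} is a projective image of the curve $(1:z:\dots:z^{k-1})$, $z\in\PP^1$. For $k=3$ it is a smooth conic.
\end{definition}

If $x$ has level $k$ with $3\le k\le n$, then $\lambda_1^x,\dots,\lambda^x_n$ form an $n$-arc in the dual of $V(x)$, because the common kernel of any $k$ of them has level $0$. This arc lies on a normal rational curve precisely when $V(x)$ can be identified with the binary forms of degree $k-1$ so that each $\lambda_i^x$ is proportional to evaluation at a point of $\PP^1(\F_q)$.

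\begin{theorem}[Segre, Voloch]\label{odd}
Let $q$ be odd. An $n$-arc in $\PP^2(\F_q)$ lies on a conic if $n=q+1$, or if $n>q-\frac14\sqrt q+\frac74$, or if $q$ is prime and $n>\frac{44}{45}q+2$.
\end{theorem}
\begin{proof}
See \cite{Seg55}, \cite{Seg67} and \cite{Vol}, respectively.
\end{proof}

\begin{theorem}[Casse--Glynn, Storme--Thas]\label{even}
Let $q\ge8$ be even. Every $(q+1)$-arc in $\PP^4(\F_q)$ lies on a normal rational curve. Every $n$-arc in $\PP^4(\F_q)$ with $n>q-\frac12\sqrt q+\frac{13}4$ is contained in a $(q+1)$-arc.
\end{theorem}
\begin{proof}
See \cite{CG} and \cite{ST}, respectively.
\end{proof}

These two theorems enter the argument only through the next lemma.

\begin{lemma}\label{conic}
If $n\ge5$ and $x$ has level $3$, then $\lambda^x_1,\dots,\lambda^x_n$ lie on a smooth conic.
\end{lemma}
\begin{proof}
Five points of a plane arc lie on a unique conic, and it is smooth. This deals with $q=4$, while Theorem \ref{odd} deals with odd $q$.

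Let $q\ge8$ be even, so that $n\ge 8$. Either $n=q+1$, or else $q>49$ and $n>q-\frac14\sqrt q+\frac74>q-\frac12\sqrt q+\frac{13}{4}$. Fix $i\ne j$ and put $y=x+e_i+e_j$. By Theorem \ref{even}, $V(y)$ is the space of binary quartics, and each $\lambda_l^y$ is proportional to evaluation at a point $w_l$. The subspace $V(x)$ consists of the quartics vanishing at $w_i$ and $w_j$, and removing these two factors identifies it with the binary quadratics. For $l\ne i,j$, the functional $\lambda^x_l$ is the restriction of $\lambda_l^y$. Thus any $n-2$ of the $\lambda_l^x$ lie on a conic. In particular any six of them do, so they all lie on the conic through the first five.
\end{proof}

\section{Detecting a Projective Line in the Array}\label{sect:line}

Two points of $\Z^n$ are \textbf{neighbours} if their difference is $e_i-e_j$ for some $i\ne j$. A \textbf{triangle} is a set of three mutual neighbours. Each triangle has one of the shapes
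\begin{equation}\label{tri}
\{x-e_i,\ x-e_j,\ x-e_l\}\qquad\text{or}\qquad\{x-e_j-e_l,\ x-e_i-e_l,\ x-e_i-e_j\}
\end{equation}
with $i,j,l$ distinct. Any two points of the same level are joined by a path of neighbours. The following standard fact allows local information to be glued.

\begin{lemma}\label{glue}
Attach a set to each point of a given level, and a pair of mutually inverse bijections to each pair of neighbours. If the composite around every triangle is the identity, then so is the composite around every closed path.
\end{lemma}
\begin{proof}
Write $a_i$ for a step by $e_i-e_n$, where $i<n$. By hypothesis, a step by $e_i-e_j$ with $i,j<n$ may be replaced by either $a_ia_j^{-1}$ or $a_j^{-1}a_i$ without altering the composite. Every path thereby becomes a word in the $a_i^{\pm1}$, and these letters may be commuted freely. In a closed path each letter has total exponent zero, so the word cancels.
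\end{proof}

\subsection{The Spaces of Level Two}

\begin{prop}\label{points}
There are points $z_i(m)\in\PP^1(\F_q)$, for $1\le i\le n$ and $m\in\Z$, with the following property. For each $x$ of level $2$, some projective isomorphism $\PP(V(x))\to\PP^1$ sends $p_i(x)$ to $z_i(x_i)$ for all $i$.
\end{prop}
\begin{proof}
If $n\le4$, then $q\le3$ and $n=q+1$. In this case every permutation of $\PP^1(\F_q)$ is projective, so any $n$ distinct constant sequences will do.

Let $n\ge5$, and consider neighbours $x=y-e_i$ and $x'=y-e_j$ of level $2$. By Lemma \ref{conic}, $V(y)$ is the space of binary quadratics, with $V(y-e_l)$ consisting of those that vanish at a point $w_l$. Sending a quadratic that vanishes at $w_i$ to its second root identifies $\PP(V(x))$ with $\PP^1$, and takes $p_l(x)$ to $w_l$ for $l\ne i$. Likewise, $\PP(V(x'))$ is identified with $\PP^1$ so that $p_l(x')$ goes to $w_l$ for $l\ne j$. Hence there is a projective isomorphism
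\begin{equation}\label{transport}
\PP(V(x))\to\PP(V(x'))\quad\text{with}\quad p_l(x)\mapsto p_l(x')\text{ for all } l\ne i,j.
\end{equation}
It is unique, since $n-2\ge3$.

Suppose that $n=q+1$. Then $p_i(x)$ must go to $w_i$, as no other point is available, and similarly $p_j(x')$ goes to $w_j$. Therefore (\ref{transport}) matches all $n$ points, and constant sequences again suffice.

Suppose that $n\le q$, so $n\ge8$. The composite of the maps (\ref{transport}) around a triangle fixes $n-3\ge3$ points, and so it is the identity. By Lemma \ref{glue}, these maps identify all the lines $\PP(V(x))$ with a single $\PP^1$. Two points of level $2$ with the same $l$-th coordinate are joined by a path that never changes this coordinate. The image of $p_l(x)$ in $\PP^1$ thus depends only on $l$ and $x_l$, and it is taken as $z_l(x_l)$.
\end{proof}

For $i\ne j$, the pair $(x_i,x_j)$ takes every value in $\Z^2$ as $x$ runs over level $2$. The sets $\{z_i(m):m\in\Z\}$ are therefore pairwise disjoint. At most $q+1-n$ of them can have more than one element, so by (\ref{half}) at least $2n-q-1\ge3$ of the sequences are constant. After renumbering the forms and changing the coordinate, one has
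\begin{equation}\label{three}
z_1(m)=\infty,\qquad z_2(m)=0,\qquad z_3(m)=1\qquad\text{for all }m\in\Z.
\end{equation}

\subsection{The Whole Array}

Define divisors $D(x)$ on $\PP^1$ by $D(0)=-[\infty]$ and $D(x)-D(x-e_i)=[z_i(x_i)]$. Let $M(x)=\LL(D(x))\subset\F_q(z)$ be the Riemann--Roch space of $D(x)$, and let $M$ be the union of these spaces. Then $\dim M(x)=\max(0,\sigma(x))$. Since different sequences share no points, the spaces $M(x)$ also satisfy (\ref{cap}), and hence (\ref{span}).

\begin{prop}\label{model}
There is an $\F_q$-linear isomorphism $V\to M$ that maps $V(x)$ onto $M(x)$ for every $x$.
\end{prop}
\begin{proof}
It suffices to find isomorphisms $\phi_x:V(x)\to M(x)$, for $\sigma(x)\ge1$, such that $\phi_x$ restricts to $\phi_{x-e_i}$ whenever both are defined.

Let $x$ have level $2$. A nonzero element of $M(x)$, viewed as a section of a line bundle of degree one, has a single zero. This identifies $\PP(M(x))$ with $\PP^1$ and sends $M(x-e_i)$ to $z_i(x_i)$. By Proposition \ref{points}, there is an isomorphism $\phi_x$ taking $V(x-e_i)$ to $M(x-e_i)$ for all $i$. Any three of these conditions determine $\phi_x$ up to a scalar.

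The scalars are now chosen compatibly. For $y$ of level $1$, let $I(y)$ be the set of isomorphisms $V(y)\to M(y)$. For neighbours $y=x-e_i$ and $y'=x-e_j$, define a bijection $I(y)\to I(y')$ by extending to a multiple of $\phi_x$ and then restricting. The composite around a triangle of the first shape in (\ref{tri}) is clearly the identity.

Take a triangle of the second shape, so that $x$ now has level $3$. If $q=2$, then each $I(y)$ has one element and there is nothing to check. Otherwise $n\ge4$, and one may pick an index $m\ne i,j,l$. The four subspaces $V(x-e_r)$ with $r\in\{i,j,l,m\}$ are lines in general position in $\PP(V(x))$, and the same holds for $M$. Some isomorphism $\psi:V(x)\to M(x)$ therefore matches them. Its restriction to $V(x-e_i)$ matches the three points indexed by $j,l,m$, so it is a multiple of $\phi_{x-e_i}$. The same is true for $x-e_j$ and $x-e_l$. The three bijections thus carry the restrictions of $\psi$ to one another. As they commute with scalars, their composite is the identity.

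Lemma \ref{glue} now yields elements $\phi_y\in I(y)$ that correspond under all of the bijections. After rescaling, each $\phi_x$ of level $2$ restricts to $\phi_{x-e_i}$ for all $i$.

The higher levels follow by induction. If $\sigma(x)\ge3$, then $\phi_{x-e_1}$ and $\phi_{x-e_2}$ agree on $V(x-e_1-e_2)$, which is the intersection of their domains. By (\ref{span}), they combine to an isomorphism $\phi_x:V(x)\to M(x)$. For $l\ge3$, it agrees with $\phi_{x-e_l}$ on $V(x-e_l-e_1)$ and on $V(x-e_l-e_2)$, and these span $V(x-e_l)$.
\end{proof}

\section{Explicit Description of the Critical Forms}\label{sect:proof}

The argument has three parts. The first proves Theorem \ref{main}, the second constructs the forms $F_T$, and the third shows that there are no others. One observation is used twice.

\begin{lemma}\label{compare}
Let $\ell$ and $\ell'$ be linear forms on $K_\infty^n$ with $\ell\ne0$ and $|\ell'(v)|\le C|\ell(v)|$ for all $v\in V$. Then $\ell'=\zeta\ell$ for some $\zeta\in K_\infty$ with $|\zeta|\le C$.
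\end{lemma}
\begin{proof}
The inequality extends to $K^n$ by homogeneity and to $K_\infty^n$ by continuity. So $\ell'$ vanishes on the kernel of $\ell$.
\end{proof}

\subsection*{Part 1: Finding the Field}

Let $P$ be the least power of $p$ that exceeds $n$.

\begin{prop}\label{field}
Let $(q,n)$ be admissible and let $F$ be critical with $|\Delta|=1$. Then each sequence $z_i(m)$ is constant. Furthermore, there is an $n\times n$ matrix $Z$ over $\F_q[t]$, with characteristic polynomial irreducible over $K$, such that
\[
LZL^{-1}=\diag(\zeta_1,\dots,\zeta_n),
\]
where the $\zeta_i$ are distinct and $|\zeta_i|\le q^P$.
\end{prop}
\begin{proof}
Identify $V$ with $M$ by Proposition \ref{model}. As $z-c$ has divisor $[c]-[\infty]$ for $c\in\F_q$,
\begin{equation}\label{mult}
\big(z-z_i(x_i)\big)V(x)=V(x+e_1-e_i)\qquad\text{for all } x \text{ and all } i\ne1.
\end{equation}
The space $V$ thus carries two $\F_q$-linear operators, $t$ and $z$, which need not commute.

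\textbf{Step 1: $z^P$ commutes with $t$.} An $\F_q$-linear operator $A$ on $V$ is said to have \textbf{shift} $d\in\Z^n$ if $AV(x)\subset V(x+d)$ for all $x$. Shifts add under composition. By (\ref{cap}), an operator with shifts $d$ and $d'$ also has shift $\min(d,d')$. An operator with a shift of negative level kills every space of level $1$, and so it is zero.

The operator $t$ has shift $\one$. By (\ref{three}) and (\ref{mult}), $z$ has shift $e_1-e_2$ and $z-1$ has shift $e_1-e_3$. If $A$ has shift $d$, then the commutator $[A,z]=[A,z-1]$ has shifts $d+e_1-e_2$ and $d+e_1-e_3$, and hence it has shift $d+e_1-e_2-e_3$. Each commutator therefore lowers the level by one. Since $P>n$, the $P$-fold commutator of $t$ with $z$ vanishes. Left and right multiplication by $z$ commute with each other, so in characteristic $p$ this $P$-fold commutator equals $[t,z^P]$. Thus $Z:=z^P$ is an $\F_q[t]$-linear endomorphism of $V$.

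\textbf{Step 2: the eigenvalues.} Let $v\in V$ be nonzero. No $L_i(v)$ vanishes, so one may set $x_i=\deg L_i(v)+1$. As $Z$ has shift $Pe_1$, one obtains $|L_i(Zv)|\le q^P|L_i(v)|$. Lemma \ref{compare} gives $L_iZ=\zeta_iL_i$ with $|\zeta_i|\le q^P$.

If $y$ has level $1$ and $v$ spans $V(y)$, then $\deg L_i(v)=y_i-1$ for all $i$, because $V(y-e_i)=0$. By (\ref{mult}), $Zv$ spans $V(y+Pe_1-Pe_2)$, so $|\zeta_1|=q^P$. For $i\ne1$ and $c=z_i(y_i)$, equation (\ref{mult}) gives
\[
(Z-c^P)v=(z-c)^Pv\in V(y+Pe_1-e_i),
\]
whence $|\zeta_i-c^P|<1$. Here $y_i$ is arbitrary and $c\mapsto c^P$ is injective. Therefore $z_i(m)$ does not depend on $m$, and the $\zeta_i$ are distinct.

\textbf{Step 3: irreducibility.} If the characteristic polynomial of $Z$ were reducible, then $K^n$ would have a $Z$-invariant subspace $U\ne0,K^n$. The $K_\infty$-span of $U$ would be a proper sum of eigenlines, and so it would lie in the kernel of some $L_i$. Then $F$ would vanish at a nonzero vector of $V$, which is impossible.
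\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{field}, $E=K[Z]$ is a field of degree $n$, and its embeddings into $K_\infty$ are given by $Z\mapsto\zeta_i$. Fix a nonzero $v_0\in V$. Then $K^n=Ev_0$, and $F(\omega v_0)=N_{E/K}(\omega)F(v_0)$ for all $\omega\in E$. So $F$ is a norm form.

By Lemma \ref{dim}(i) with $x=0$, passing to an equivalent form makes $L$ an element of $\GL_n(\OO)$. Then $\|Z\|\le q^P$, which leaves finitely many matrices $Z$. Each of them determines its left eigenvectors $L_i$ up to order and scalars, and so it determines $F$ up to a scalar.
\end{proof}

\subsection*{Part 2: Constructing the Forms $F_T$}

\begin{prop}\label{construct}
Let $2\le n\le q+1$, and let $t$ act on $R$ as a non-resonant operator $T$. Then $R$ is a free $\F_q[t]$-module of rank $n$, and there are $\F_q[t]$-linear maps $\ell_i:R\to K_\infty$ with
\begin{equation}\label{degord}
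\deg\ell_i(g)=-\ord_{z_i}(g)\qquad\text{for all } g\in R.
\end{equation}
Their determinant in any basis of $R$ has absolute value $q^{n-1}$, and $F_T:=\ell_1\cdots\ell_n$ is critical.
\end{prop}
\begin{proof}
On the completion $\F_q((u_i))$, the operator $T$ sends a series with leading term $u_i^m$ to one with leading term $(\rho_i+m\alpha_i)u_i^{m-1}$. So $T$ lowers the order by exactly one, and it is bijective by completeness. The element $T^k(1)$ has order $-k$ for every $k\in\Z$. Each $g\in\F_q((u_i))$ is therefore equal to $\Theta(T)(1)$ for a unique $\Theta\in K_\infty$. Setting $\ell_i(g)=\Theta$ gives an $\F_q[t]$-linear map satisfying (\ref{degord}).

For $j\ge0$, the space $R_j=\LL(j[z_1]+\dots+j[z_n]-[z_1])$ has dimension $jn$, and these spaces exhaust $R$. For $j\ge1$, the leading coefficients at the $n$ points identify $R_j/R_{j-1}$ with $\F_q^n$. In these coordinates, $T$ induces an invertible diagonal map $R_j/R_{j-1}\to R_{j+1}/R_j$. Hence an $\F_q$-basis $\omega_1,\dots,\omega_n$ of $R_1$ is an $\F_q[t]$-basis of $R$.

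The first row of the matrix $(\ell_i(\omega_j))$ has degree at most $0$, and the other rows have degree at most $1$. The coefficients in these degrees form an invertible matrix, so the determinant has degree $n-1$. Finally, a nonzero $g\in R$ satisfies $\sum_i\ord_{z_i}(g)\le0$. Thus $|F_T(g)|\ge1$, and $\mu(F_T)\ge q^{1-n}$.
\end{proof}

\subsection*{Part 3: Verifying that the List is Complete}

\begin{proof}[Proof of Theorem \ref{list}]
One implication is Proposition \ref{construct}. For the other, let $F$ be critical and keep the notation of Part 1. The sequences are constant, with values $z_1=\infty,z_2,\dots,z_n$. Hence $V=M=R$, and $\deg L_i(g)+\ord_{z_i}(g)$ takes the same value for all nonzero $g\in R$.

By (\ref{mult}), $z-z_j$ has shift $e_1-e_j$ for every $j\ge2$. Arguing as in Step 1 with all of these indices, $[t,z]$ has shift $2e_1$, and $[[t,z],z]$ has shift $3e_1-e_2-\dots-e_n$. The latter shift has level $4-n<0$, so $[t,z]$ commutes with $z$.

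An operator on $R$ that commutes with $z$ also commutes with each $(z-z_j)^{-1}$, so it is multiplication by an element of $R$. Thus $[t,z]=a$ for some $a\in R$. Since $1\in M(e_1)$, one has $a\in M(3e_1)$, which is the space of polynomials of degree at most $2$. Put $\xi=a\,d/dz$. Then $t-\xi$ commutes with $z$, so it is multiplication by $f:=t(1)$. This function lies in $M(e_1+\one)$, and so its poles are at most simple.

Every integer occurs as the order at $z_i$ of an element of $R$, and $t$ lowers this order by exactly one. Therefore $T=\xi+f$ is non-resonant. By (\ref{degord}) and Lemma \ref{compare}, each $L_i$ is proportional to $\ell_i$, and so $F$ is equivalent to $F_T$.
\end{proof}

\begin{example}\label{AS}
Let $q\ne p$, and take $z_1=\infty$ and $\xi=z\,d/dz$. As $\F_p\alpha_i\ne\F_q$ for each $i$, the function $f$ can be chosen to make $T=\xi+f$ non-resonant. From $Tz=z(T+1)$, it follows that $z^p$ commutes with $T$, and that $T^p-T$ commutes with $z$. Hence $T^p-T$ is multiplication by a function $g$, which has a pole of order exactly $p$ at each $z_i$. Since $g$ commutes with $T$, it has zero derivative, so $g=h(z^p)$ for a rational function $h$ with $n$ simple poles. The field of $F_T$ is thus the function field of the Artin--Schreier curve
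\[
t^p-t=h(w),
\]
which has genus $(p-1)(n-1)$ by \cite[Proposition 3.7.8]{Sti}. A norm form determines its field up to isomorphism, so $F_T$ is not equivalent to any form with $\xi=0$.
\end{example}

\section{The Littlewood Constant and Forms in Few Variables}\label{sect:app}

\subsection{Proof of Corollary \ref{little}}

The passage from the Littlewood problem to products of linear forms by compactness is due to Cassels and Swinnerton-Dyer \cite{CSD}. The part played in their work by the isolation theorem is played here by the bound on $Z$.

Put $n=s+1\ge3$ and suppose that $c(\Theta_1,\dots,\Theta_s)\ge q^{-s}$. Define $L_i(v)=v_n\Theta_i-v_i$ for $i\le s$ and $L_n(v)=v_n$, so that $|\Delta|=1$. For $r\ge0$, let
\[
C_r=\{x\in\Z^n:\sigma(x)=0\text{ and } x_i\le-r\text{ for all } i\le s\}.
\]
If $x\in C_0$, a nonzero $v\in V(x)$ would have $v_n\ne0$ and $|F(v)|\le q^{-s-1}$. So $V(x)=0$, and Lemma \ref{dim}(i) gives $\gamma_x\in\GL_n(\F_q[t])$ with $g_x:=t^{-x}L\gamma_x\in\GL_n(\OO)$.

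Let $g$ be a limit of matrices $g_x$ with $x\in C_r$ and $r\to\infty$. Fix $y$ of level $0$ and a nonzero $v\in V$. For large $r$ one has $x+y\in C_0$, so $\|t^{-y}g_xv\|\ge1$. In the limit, $\|t^{-y}gv\|\ge1$. By Lemma \ref{dim}(ii), the rows of $g$ define a critical form. As $\GL_n(\OO)$ is compact, one may fix $r$ so large that every $g_x$ with $x\in C_r$ is within $q^{-2P-3}$ of such a matrix $g$.

For $x\in C_r$, apply Proposition \ref{field} to this $g$ and set $Z_x=\gamma_xZ\gamma_x^{-1}$. Then
\begin{equation}\label{near}
t^{-x}LZ_xL^{-1}t^x=g_xZg_x^{-1}=A_x+B_x,\qquad A_x\text{ diagonal},\quad\|A_x\|\le q^P,\quad\|B_x\|\le q^{-P-3}.
\end{equation}
Let $x'\in C_r$ be a neighbour of $x$. Conjugation by $t^{x'-x}$ fixes $A_{x'}$ and multiplies $\|B_{x'}\|$ by at most $q^2$. Since diagonal matrices commute,
\[
\big\|\gamma_x^{-1}[Z_x,Z_{x'}]\gamma_x\big\|=\big\|t^{-x}L[Z_x,Z_{x'}]L^{-1}t^x\big\|\le q^{-1}.
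\]
The matrix on the left has polynomial entries, so it is zero. A matrix with irreducible characteristic polynomial commutes only with the polynomials in it, and therefore $K[Z_x]=K[Z_{x'}]$. Any two points of $C_r$ are joined by a path within $C_r$, so all the $Z_x$ lie in one field. The coefficients of their characteristic polynomials have degree at most $nP$. Consequently, there are only finitely many different $Z_x$.

Now keep $x_2=\dots=x_s=-r$ and let $x_1\to-\infty$, so that $x_j-x_1\to\infty$ for every $j\ne1$. Some matrix $Z_*$ occurs as $Z_x$ infinitely often along this ray. By (\ref{near}), the $(1,j)$ entry of $LZ_*L^{-1}$ stays bounded when multiplied by $t^{x_j-x_1}$, so it vanishes for $j\ne1$. Thus $L_1Z_*$ is a multiple of $L_1$, and $\{v\in K^n:L_1(v)=0\}$ is a proper $Z_*$-invariant subspace. As $s\ge2$, this subspace contains the second coordinate vector. This contradicts the irreducibility of the characteristic polynomial of $Z_*$. \qed

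\subsection{Proof of Proposition \ref{sharp}}

Zeros of anisotropic Hermitian forms are a known source of badly approximable complex numbers (see \cite{Hin}). The same idea is applied here at several places at once.

Write $q=q_0^2$ and $n=2m$, and choose distinct $z_1,\dots,z_m\in\F_{q_0}^*$. Apply Proposition \ref{construct} to these $m$ points with $\xi=0$ and $f=\sum_j(z-z_j)^{-1}$. Then $R$ is free of rank $m$, and $\ell_j$ extends to an isomorphism of fields $\F_q((u_j))\to K_\infty$. Let a bar denote the conjugation of coefficients over $\F_{q_0}$.

The norm map of an unramified extension of local fields is surjective on units, so the equation $\theta\bar\theta=z$ has a solution in $\F_q[[u_j]]$. Multiplying it by elements $w/\bar w$ gives uncountably many solutions, with $q_0+1$ possible constant terms. Choose two solutions $\theta_j,\theta_j'$ with different constant terms. On the free module $R^2$ of rank $n$, define
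\[
F(X,Y)=\prod_{j=1}^m\ell_j(X-\theta_jY)\,\ell_j(X-\theta'_jY).
\]
Each $\theta_j-\theta'_j$ is a unit, so $|\Delta|=(q^{m-1})^2=q^{n-2}$.

Let $(X,Y)\in R^2$ be nonzero, and set $H=X\bar X-zY\bar Y$. A comparison of the parities of the orders at $z=0$ shows that $H\ne0$. Away from $z_1,\dots,z_m$, the function $H$ has at most a simple pole at $\infty$, and hence $\sum_j\ord_{z_j}(H)\le1$.

At $z_j$, write $(X,Y)=b\,(\theta_j,1)+b'(\theta_j',1)$. Up to unit factors, $b'$ and $b$ are $X-\theta_jY$ and $X-\theta_j'Y$. Both basis vectors are isotropic, so $H$ is the sum of $b\,\overline{b'}\,(\theta_j\overline{\theta_j'}-z)$ and its conjugate. Therefore
\[
\ord_{z_j}(X-\theta_jY)+\ord_{z_j}(X-\theta_j'Y)\le\ord_{z_j}(H).
\]
Summing over $j$ gives $|F(X,Y)|\ge q^{-1}=q^{1-n}|\Delta|$, and so $F$ is critical.

Varying the $\theta_j$ yields uncountably many pairwise non-proportional forms. Up to scalars, there are only countably many norm forms, and only countably many forms in each equivalence class. \qed

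\section{Open Problems and Conjectures}\label{sect:end}

Problem \ref{prob} is not solved here for pairs that fail to be admissible. For $n\le q$, the proofs use only the inequalities $n\ge8$ and $2n\ge q+4$, together with the conclusion of Lemma \ref{conic}. Within those limits, any sharpening of Theorem \ref{odd} or Theorem \ref{even} widens the range of Theorems \ref{main} and \ref{list} and of Corollary \ref{little}. Even so, a large gap separates $q/2$ from the examples of Proposition \ref{sharp}. These examples depend on a subfield of $\F_q$, which suggests the following.

\begin{conjecture}
There is an absolute constant $C$ such that every critical form in $n\ge C\sqrt q$ variables is a norm form.
\end{conjecture}

For $n\ge q+2$, a space of level $2$ cannot contain $n$ distinct points, and so $\mu(F)\le q^{-n}$ for every $F$. It is natural to ask whether the products of largest minimum are still norm forms in this range. Lemma \ref{dim}(iii) fails for such products, so the theory of arcs does not apply to them directly.

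\end{document}
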